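\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the index bounds]{A short proof of the index bounds for
free boundary minimal hypersurfaces of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sargent's comparison between the Jacobi spectrum of a
free boundary minimal hypersurface of a convex body and the spectrum of its
Hodge Laplacian on 1-forms, and of the resulting index bound. One observation
replaces the Bochner formula, the Gauss and Codazzi equations and the boundary
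lemma of the earlier proofs: sliding a hypersurface along itself does not change
its volume. We also show that the comparison is strict for every eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

A free boundary minimal hypersurface of a convex body with large first Betti
number must have large Morse index. Sargent \cite{Sar} deduced this from an
inequality between the eigenvalues of the Jacobi operator and those of the Hodge
Laplacian. The purpose of this paper is to prove that inequality using only the
expansion of a determinant, the first variation formula and the min-max
principle.

\subsection{Free Boundary Minimal Hypersurfaces}
As in \cite{Sar}, a \emph{convex body} $B\subset\R^{n+1}$ is a smooth compact
domain such that the second fundamental form $h$ of $\partial B$, taken with
respect to the outward normal, is negative definite. Let $M^n$ be compact and
orientable, and let $x:M\to B$ be a smooth immersion with
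$x(\partial M)\subset\partial B$ and unit normal $N$. We call $M$ a \emph{free
boundary minimal hypersurface} if its mean curvature vanishes and its outward
unit conormal $\eta$ is the outward unit normal of $\partial B$. The first
variation formula then reads
\begin{equation}\label{FV}
\int_M \dv Y\,dV=\int_{\partial M}\la Y,\eta\ra\,dA
\qquad\text{for all smooth } Y:M\to\R^{n+1},
\end{equation}
where $\dv$ is the divergence along $M$. The choice $Y=x$ shows that every
component of $M$ has nonempty boundary.

\subsection{The Jacobi Operator and the Index}
Write $A$ for the second fundamental form of $M$. The second variation of volume
in the direction $fN$ is
\[
Q(f)=\int_M\left(\|\nabla f\|^2-\|A\|^2f^2\right)dV
+\int_{\partial M}h(N,N)f^2\,dA .
\]
This is the quadratic form of the \emph{Jacobi operator} $J=\Delta-\|A\|^2$,
where $\Delta=-\dv\nabla$, under the boundary condition
\begin{equation}\label{Robin}
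\partial_\eta f+h(N,N)f=0 .
\end{equation}
We list the eigenvalues with multiplicity as
$\lambda_1(J)\le\lambda_2(J)\le\cdots$. The \emph{index} $\Ind(M)$ is the number
of negative ones.

\subsection{Earlier Proofs and Main Results}
The use of harmonic 1-forms to bound the index from below goes back to Ros
\cite{Ro06}, who also considered surfaces with free boundary \cite{Ro08}. For
hypersurfaces of spheres, Savo \cite{Sav} took as test functions the coordinates
of $N\wedge\xi$, with $\xi$ dual to a 1-form, and compared the Jacobi and Hodge
spectra. Sargent \cite{Sar} carried this over to convex bodies. That proof
computes the Jacobi operator of each test function from the Gauss, Codazzi and
Bochner formulas, and then averages over a product of spheres.

The shortest earlier argument we know is that of Ambrozio, Carlotto and Sharp
\cite[Sections 3--5]{ACS2}, which builds on \cite{ACS1}. It is written for
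harmonic forms and gives the index bound, but it adapts readily to eigenforms.
It differentiates $N\wedge\xi$ only once, and then takes three further steps.
The Gauss equation brings in the Ricci curvature of $M$, the Bochner formula
removes it again, and a separate calculation identifies the boundary term
$\la\nabla_\eta\xi,\xi\ra$ left by an integration by parts. The weighted versions
in \cite{IRS,CGZ} and the recent refinements in \cite{CG,Li} also rest on
identities of Bochner type.

We keep Savo's test functions and dimension count, and we differentiate
$N\wedge\xi$ as in \cite{ACS2}. In place of the three further steps, we add to
the normal variations one more variation, the flow of $\xi$ itself. Its second
variation is zero, because it only reparametrizes $M$. Once it is included, the
integrands add up pointwise to the Hodge energy density. The link between flows
and Bochner's formula is known: Lin \cite{Lin} derives that formula, on any
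Riemannian manifold, from variations of the volume form. Here the volume is
computed in $\R^{n+1}$, so that no curvature tensor appears, no covariant
derivatives are commuted, and the boundary term comes directly from \eqref{FV}.

Let $\lambda_1(\Delta_1)\le\lambda_2(\Delta_1)\le\cdots$ be the eigenvalues of
the Hodge Laplacian on 1-forms under the absolute boundary conditions, and let
$\beta^1_a=\dim H^1(M;\R)$. We prove the following.

\begin{thm}[Eigenvalue Relationship]\label{ER}
Every compact orientable free boundary minimal hypersurface $M^n$ of a convex
body in $\R^{n+1}$ satisfies
\[
\lambda_j(J)\le\lambda_{m(j)}(\Delta_1),\qquad m(j)=\binom{n+1}{2}(j-1)+1,
\]
for all $j\ge1$. Moreover, equality never holds.
\end{thm}

\begin{thm}[Index Bound]\label{IB}
Under the same hypotheses,
\[
\Ind(M)\ge\left\lceil\frac{\beta_a^1}{\binom{n+1}{2}}\right\rceil
=\left\lfloor\frac{\beta_a^1+\binom{n+1}{2}-1}{\binom{n+1}{2}}\right\rfloor .
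\]
\end{thm}

\begin{cor}\label{ICor}
When $n=2$ and $M$ is connected, of genus $g$ and with $k$ boundary components,
$\Ind(M)\ge\lfloor(2g+k+1)/3\rfloor$.
\end{cor}

These are the main results of \cite{Sar}, except that strictness is obtained
there only when $\lambda_{m(j)}(\Delta_1)=0$. Theorem \ref{IB} and Corollary
\ref{ICor} were found independently in \cite{ACS2}. As in both papers,
strictness, and hence the index bound, uses unique continuation. The inequality
in Theorem \ref{ER} does not.

Section 2 fixes notation and states the standard facts that we quote. Section 3
contains the only calculation, and Section 4 deduces the theorems from it.

\section{Notation and Conventions}

We write $D$ for differentiation in $\R^{n+1}$, $\nabla$ for the connection of
$M$, and $e_1,\dots,e_n$ for an orthonormal basis of a tangent space of $M$. The
shape operator $S$ is symmetric, $\|S\|=\|A\|$, and for tangent fields $X,\xi$,
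\[
D_XN=-SX,\qquad D_X\xi=\nabla_X\xi+\la S\xi,X\ra N .
\]
The space $\Lambda^2\R^{n+1}$ has dimension $r=\binom{n+1}{2}$ and inner product
\[
\la a\wedge b,\,a'\wedge b'\ra=\la a,a'\ra\la b,b'\ra-\la a,b'\ra\la b,a'\ra .
\]
If $u:M\to\Lambda^2\R^{n+1}$ has components $u_1,\dots,u_r$ in a fixed
orthonormal basis, we put $Q(u)=\sum_\alpha Q(u_\alpha)$.

We use three general facts about elliptic operators.

\smallskip
(a) \emph{The min-max principle.} Let $\phi_1,\phi_2,\dots$ be orthonormal
eigenfunctions of $J$ for $\lambda_1(J),\lambda_2(J),\dots$. If
$f\in C^\infty(M)$ is $L^2$-orthogonal to $\phi_1,\dots,\phi_{j-1}$, then
$Q(f)\ge\lambda_j(J)\int_Mf^2\,dV$. If equality holds, then $Jf=\lambda_j(J)f$
and $f$ satisfies \eqref{Robin}.

\smallskip
(b) \emph{The Hodge Laplacian} (see \cite{Sch} or \cite[Chapter 5]{Ta}). Under
the \emph{absolute} boundary conditions $\iota_\eta\omega=0$,
$\iota_\eta d\omega=0$, the operator $\Delta_1=d\delta+\delta d$ on 1-forms has
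an orthonormal basis of smooth eigenforms, and its kernel has dimension
$\beta_a^1$. By Green's formula, every $\omega$ in the span $E_m$ of the first
$m$ eigenforms satisfies
\[
\int_M\left(\|d\omega\|^2+(\delta\omega)^2\right)dV
=\int_M\la\Delta_1\omega,\omega\ra\,dV
\le\lambda_m(\Delta_1)\int_M\|\omega\|^2\,dV .
\]

\smallskip
(c) \emph{Unique continuation} \cite{Ar}. On a connected Riemannian manifold, a
solution of $\Delta f=qf$, with $q$ smooth, is zero if it vanishes on a nonempty
open set. Consequently a solution on $M$ with $f=\partial_\eta f=0$ along
$\partial M$ is zero. Indeed, attach a collar to $M$ and extend the metric and
$q$ smoothly. The extension of $f$ by zero is a weak, hence smooth, solution
that vanishes on the collar.

\section{A Preliminary Calculation}

\begin{lem}\label{Key}
Let $\omega$ be any smooth 1-form on $M$ with $\omega(\eta)=0$ along
$\partial M$, and let $\xi$ be its dual vector field. Then
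\[
Q(N\wedge\xi)=\int_M\left(\|d\omega\|^2+(\delta\omega)^2\right)dV
+\int_{\partial M}\left(h(N,N)\|\xi\|^2+h(\xi,\xi)\right)dA .
\]
\end{lem}

\begin{proof}
Let $L$ be the endomorphism $X\mapsto\nabla_X\xi$ of $TM$. The two terms of
\[
D_{e_i}(N\wedge\xi)=N\wedge Le_i-Se_i\wedge\xi
\]
are orthogonal, with squared lengths $\|Le_i\|^2$ and
$\|Se_i\|^2\|\xi\|^2-\la e_i,S\xi\ra^2$. Summing over $i$ and using
$\|N\wedge\xi\|=\|\xi\|$, we get
\begin{equation}\label{Normal}
Q(N\wedge\xi)=\int_M\left(\|L\|^2-\|S\xi\|^2\right)dV
+\int_{\partial M}h(N,N)\|\xi\|^2\,dA .
\end{equation}

Since $\xi$ is tangent to $\partial M$, its flow $\psi_t$ consists of
diffeomorphisms of $M$. Hence the immersions
\[
x_t=x\circ\psi_t=x+t\xi+\tfrac{t^2}{2}Z+O(t^3),\qquad Z=D_\xi\xi,
\]
all have the same volume. We expand their volume element in the usual way
(cf.\ \cite[\S 9]{Si}). The differential $dx_t$ has tangential part
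$P_t=I+tL+\frac{t^2}{2}(DZ)^{\mathrm{tan}}+O(t^3)$ and normal part
$t\la S\xi,\cdot\ra+O(t^2)$. Its Gram matrix is therefore
$P_t^*P_t+t^2\,S\xi\otimes S\xi+O(t^3)$, and up to $O(t^3)$ its Jacobian is
\[
\det P_t+\tfrac{t^2}{2}\|S\xi\|^2
=1+t\tr L+\tfrac{t^2}{2}\left((\tr L)^2-\tr(L^2)+\dv Z+\|S\xi\|^2\right)+O(t^3).
\]
The coefficient of $t^2$ must integrate to zero. For $p\in\partial M$ the curve
$t\mapsto x_t(p)$ lies in $\partial B$, so $\la Z,\eta\ra=h(\xi,\xi)$ at $p$.
Thus \eqref{FV} gives
\begin{equation}\label{Slide}
0=\int_M\left((\tr L)^2-\tr(L^2)+\|S\xi\|^2\right)dV
+\int_{\partial M}h(\xi,\xi)\,dA .
\end{equation}

Now add \eqref{Normal} and \eqref{Slide}, and note that $\tr L=-\delta\omega$
and
\[
\|L\|^2-\tr(L^2)=\sum_{i<l}\left(\la Le_i,e_l\ra-\la Le_l,e_i\ra\right)^2
=\|d\omega\|^2 . \qedhere
\]
\end{proof}

\begin{rmk}
For harmonic $\omega$, the formula of Lemma \ref{Key} is in
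\cite[Section 4]{ACS2}. Rewritten by means of the Gauss equation, \eqref{Slide}
would become the Bochner--Yano integral formula \cite{Ya} for $M$. The saving
lies in obtaining \eqref{Slide} directly, in the form in which it is used.
\end{rmk}

\section{Proofs of the Main Theorems}

\subsection{Eigenvalue Relationship}

\begin{proof}[Proof of Theorem \ref{ER}]
Let $m=r(j-1)+1$. For $\omega\in E_m$ with dual vector field $\xi$, put
$u=N\wedge\xi$. The conditions
\[
\int_M u_\alpha\phi_i\,dV=0,\qquad 1\le\alpha\le r,\quad 1\le i\le j-1,
\]
are $m-1$ homogeneous linear equations on the $m$-dimensional space $E_m$, so
they have a solution $\omega\ne0$. Since $\|u\|=\|\omega\|$ and $h$ is negative
definite, (a), Lemma \ref{Key} and (b) give in turn
\begin{equation}\label{Chain}
\begin{split}
\lambda_j(J)\int_M\|\omega\|^2\,dV\le Q(u)
&\le\int_M\left(\|d\omega\|^2+(\delta\omega)^2\right)dV\\
&\le\lambda_m(\Delta_1)\int_M\|\omega\|^2\,dV .
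\end{split}
\end{equation}
Hence $\lambda_j(J)\le\lambda_m(\Delta_1)$.

If the two eigenvalues were equal, we would have equality throughout
\eqref{Chain}. Equality in the first step is equality in (a) for every
$u_\alpha$, so $Ju_\alpha=\lambda_j(J)u_\alpha$ and $u_\alpha$ satisfies
\eqref{Robin}. Equality in the second step forces $\xi=0$ on $\partial M$. Then
$u_\alpha=0$ on $\partial M$, and $\partial_\eta u_\alpha=0$ by \eqref{Robin}.
By (c), $u\equiv0$, which contradicts $\omega\neq0$.
\end{proof}

\begin{rmk}
Convexity enters only through the sign of $h(N,N)\|\xi\|^2+h(\xi,\xi)$, where
$\xi\perp N$. The proof therefore applies unchanged to the strictly two-convex
domains of \cite[Theorem F]{ACS2}, for which $h(U,U)+h(W,W)<0$ whenever $U,W$
are orthonormal.
\end{rmk}

\subsection{Index Bound}

\begin{proof}[Proof of Theorem \ref{IB}]
Take $j=\Ind(M)+1$. Theorem \ref{ER} gives
$0\le\lambda_j(J)<\lambda_{m(j)}(\Delta_1)$, so
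$\beta_a^1=\dim\ker\Delta_1\le m(j)-1=r\Ind(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ICor}]
Here $r=3$. Since $M$ is connected and has nonempty boundary,
$\beta_a^1=1-\chi(M)=2g+k-1$. Now apply Theorem \ref{IB}.
\end{proof}

\end{document}
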